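\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Dsl}{{D\mkern-11.5mu/\,}}
\begin{document}

\title{The Two Graviton Decay Rate of the Standard Model Higgs Particle:
Electroweak Loops and the QCD Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete one loop amplitude for the decay of the standard model Higgs
particle into two gravitons is derived in closed form for arbitrary masses.
It is finite, gauge independent, and independent of the non-minimal coupling
of the Higgs field to curvature. The $W$ and $Z$ loops dominate and are
opposite in sign to the top quark loop. The two loop QCD correction is derived
in the heavy top limit, where it multiplies the top quark amplitude by
$1-92\alpha_s/(21\pi)$. The resulting width is $2.9\times10^{-71}$~GeV, about
ten times the value from fermion loops alone and twice the value from the one
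loop low energy theorem.
\end{abstract}
\maketitle

With the Higgs particle observed \cite{LHC} and its mass $M_H$ measured, the
standard model has no free parameter left in the decay $H\to g+g$, where $g$
denotes a graviton. The rate should follow from the known masses and couplings
together with Newton's constant $G$. To our knowledge it has never been
computed in full.

Srivastava and Widom \cite{SW} raised the question. They wrote the Higgs field
as $v+\chi$, coupled $\chi$ to the trace of the stress tensor, and used the
Einstein equations to trade that trace for the scalar curvature $R$. In units
with $\hbar=c=1$ they obtained
\begin{equation}
\Gamma_0=\frac{\sqrt2\,G_FM_H^3}{16\pi},\qquad v^{-2}=\sqrt2\,G_F .
\label{G0}
\end{equation}
Delbourgo and Liu \cite{DL} pointed out that a coupling $\chi R$ cannot cause
the decay, which requires $\chi R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$; see
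also \cite{AA,EMN}. They computed the scalar and fermion loops, but for the
gauge bosons they referred to the two photon calculation. Ema, Mukaida and
Nakayama \cite{EMN} computed loops of spin $0$, $1/2$ and $1$ when the loop
particle is much heavier than the decaying scalar, and related them to one
loop beta functions. That limit also underlies \cite{SL}, and its relation to
the trace anomalies is studied in \cite{KKPS}. It does not apply to the $W$
and $Z$, which are lighter than the Higgs particle.

Below we obtain the vector boson loop for any mass and assemble the complete
one loop amplitude. We then go one order further and derive the QCD
correction. The theory is the renormalizable standard model coupled to
Einstein gravity, with zero cosmological constant and an arbitrary term
$\xi|\Phi|^2R$.

Each graviton loop costs an extra power of $G$. To lowest order in $G$ one may
therefore integrate over the standard model fields in a fixed metric. The
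amplitude is the term linear in $\chi$ of the resulting action $S_{\rm eff}$,
evaluated on the solution of
\begin{equation}
R_{\mu\nu}=0
\label{vac}
\end{equation}
generated by two plane waves, keeping the part bilinear in the waves. The
second order piece of this solution accounts for the diagram with a three
graviton vertex. Equation~(\ref{vac}) removes $\chi R$, all dependence on
$\xi$, and every counterterm that could contribute, since the only
renormalizable coupling of the Higgs field to curvature is $|\Phi|^2R$.

Angular momentum conservation requires equal graviton helicities, so the
solution is self-dual. We use Euclidean notation with complex null momenta
$p_1,p_2$, and put $q=p_1+p_2$ and $s=-q^2$. On shell $s=M_H^2$. Let
$\Sigma^{\mu\nu}$ be a constant bivector spanning a totally null two-plane,
and choose polarization vectors $e_i^\mu\propto\Sigma^{\mu\nu}p_{i\nu}$ and
$e_3^\mu=\Sigma^{\mu\nu}q_\nu$. Then
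\begin{equation}
e_i\cdot e_j=0,\qquad e_1\cdot p_1=e_2\cdot p_2=e_3\cdot q=0 .
\label{null}
\end{equation}
In Pleba\'nski's second form \cite{Pleb} the metric has unit determinant and
inverse $g^{\mu\nu}=\delta^{\mu\nu}-\kappa h^{\mu\nu}$, with
$\kappa^2=32\pi G$ and
\begin{equation}
h^{\mu\nu}=\sum_{i=1,2}e_i^\mu e_i^\nu e^{ip_i\cdot x}
+b\,e_3^\mu e_3^\nu e^{iq\cdot x}
\end{equation}
to the order needed. The value of the second order coefficient $b$ will not
matter. The scalar Laplacian is exactly
$\Box=\partial^2-\kappa h^{\mu\nu}\partial_\mu\partial_\nu$. Each wave has
linearized curvature
$(\kappa/2)(p_i\wedge e_i)_{\mu\nu}(p_i\wedge e_i)_{\rho\sigma}
e^{ip_i\cdot x}$, so the bilinear part of
$R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ is
\begin{equation}
{\cal R}=2\kappa^2(e_1\cdot p_2)^2(e_2\cdot p_1)^2\,e^{iq\cdot x}.
\label{calR}
\end{equation}
For normalized polarizations $|(e_1\cdot p_2)(e_2\cdot p_1)|=s/2$, and hence
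$|{\cal R}|=16\pi Gs^2$.

We define the dimensionless amplitude $A$ by
\begin{equation}
S_{\rm eff}=\frac{A}{16\pi^2v}\int\chi\,{\cal R}\,d^4x .
\label{defA}
\end{equation}
The matrix element has modulus $GM_H^4|A|/(\pi v)$. At the orders considered
the two helicity configurations have equal amplitudes by CP symmetry. Summing
over them, with a factor $1/2$ for identical particles, gives
\begin{equation}
\Gamma(H\to g+g)=\left(\frac{GM_H^2}{\pi}\right)^2|A|^2\,\Gamma_0 ,
\label{rate}
\end{equation}
in agreement with the normalization of \cite{EMN}. It remains to find $A$.

Consider first the scalar heat kernel
$K_0(t)=\langle x|e^{t\Box}|x\rangle$. In momentum space each wave acts
through a vertex $\kappa(e_i\cdot\ell)^2$. A single vertex gives zero: the
shift that completes the square in $\ell$ is orthogonal to $e_i$, and
$e_i^2=0$. This disposes of $b$. For the term with one vertex of each kind,
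let $\ell$ be the momentum between the vertices, and let $\alpha t$ and
$\beta t$ be the proper times of the outer segments. The exponent is $-t$
times
\begin{multline}
\alpha(\ell-p_1)^2+(1-\alpha-\beta)\ell^2+\beta(\ell+p_2)^2\\
=\ell'^2-\alpha\beta s,\qquad \ell'=\ell-\alpha p_1+\beta p_2 .
\end{multline}
By Eq.~(\ref{null}) every contraction of $\ell'$ in the numerator vanishes.
Thus $(e_1\cdot\ell)^2(e_2\cdot\ell)^2$ may be replaced by
$\alpha^2\beta^2(e_1\cdot p_2)^2(e_2\cdot p_1)^2$. The Gaussian integral gives
$(4\pi t)^{-2}$, the proper time measure gives $t^2$, and the two orderings of
the vertices supply the factor $2$ in Eq.~(\ref{calR}).

From now on every quantity at coincident points stands for its bilinear part,
in units of ${\cal R}/16\pi^2$. On such a quantity $\Box$ acts as
multiplication by $s$. We have shown that $K_0=f_2$, where
\begin{equation}
f_n(t)=\int_0^1\!d\alpha\int_0^{1-\alpha}\!\!d\beta\,
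(\alpha\beta)^ne^{\alpha\beta st}.
\end{equation}
These functions satisfy $\partial_tf_n=sf_{n+1}$. Their values at $t=0$ are
$1/2$, $1/24$ and $1/180$ for $n=0,1,2$.

No further loop integral is needed for the higher spins. We use a local form
of the relations between spins in self-dual backgrounds \cite{BCCL,HP}. One of
the two chiral spin bundles, $S_-$, is flat. Let $V$ be either the trivial
line bundle or $S_+$, and let $K_V$ be the trace of $e^{t\Box}$ on $V$ at
coincident points. Applying $\Box$ to this trace and using the heat equation
in each argument gives
\begin{equation}
{\rm tr}\,[\nabla^\mu\nabla'_\mu\,e^{t\Box}(x,x')]_{x'=x}
=\left(\tfrac12s-\partial_t\right)K_V .
\label{split}
\end{equation}

Now let $\Dsl$ be the Dirac operator on $(S_+\oplus S_-)\otimes V$. On
$S_-\otimes V$ the Lichnerowicz formula has no curvature term, because $R=0$
and the curvature of $V$ is self-dual. There $\Dsl^2$ is two copies of $\Box$.
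On $S_+\otimes V$ we write
$\partial_te^{t\Dsl^2}=\Dsl\,e^{t\Dsl^2}\Dsl$, in which the middle factor acts
on $S_-\otimes V$. The right hand $\Dsl$ acts on the second argument of the
kernel with a minus sign, and
${\rm tr}(\gamma^\mu P_-\gamma^\nu)=2g^{\mu\nu}$ for the chiral projector
$P_-$. With Eq.~(\ref{split}), the trace of $e^{t\Dsl^2}$ therefore obeys
\begin{equation}
\partial_tK_{S_+\otimes V}=(2\partial_t-s)K_V .
\label{rec}
\end{equation}
Using this twice gives
\begin{equation}
K_{S_+}=2f_2-f_1,\qquad K_{S_+\otimes S_+}=4f_2-4f_1+f_0 ,
\label{Kplus}
\end{equation}
up to constants of integration.

Dirac spinors are $S_+\oplus S_-$, and one-forms are $S_+\otimes S_-$.
Two-forms are $S_+\otimes S_+$ with one scalar removed and three flat
components added. On forms $-\Dsl^2$ is the Hodge Laplacian $\Delta$. The
three heat traces are thus
\begin{align}
K_{1/2}&=K_{S_+}+2K_0=4f_2-f_1,\nonumber\\
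K_1&=2K_{S_+}=4f_2-2f_1,\label{Ks}\\
K_2&=K_{S_+\otimes S_+}+2K_0=6f_2-4f_1+f_0 .\nonumber
\end{align}
At $t=0$ they equal the standard coefficients $-7/360$, $-11/180$ and $11/30$
\cite{heat}. Hence both constants of integration in Eq.~(\ref{Kplus}) vanish.

The propagators at coincident points are
$D_j(m^2)=\int_0^\infty e^{-m^2t}K_j\,dt$. They converge at $t=0$ and need no
regulator. With $r=s/m^2$, the transform of $f_n$ is $I_n(r)/m^2$, where
\begin{equation}
I_n(r)=\int_0^1\!d\alpha\int_0^{1-\alpha}\!\!d\beta\,
\frac{(\alpha\beta)^n}{1-r\alpha\beta}
\end{equation}
are the integrals of \cite{DL}. Expanding in $r$ gives
$I_n=\sum_{j\ge n}(j!)^2r^{j-n}/(2j+2)!$. It follows that $I_1=1/24+rI_2$ and
\begin{equation}
I_2(r)=\frac{2}{r^3}\arcsin^2\frac{\sqrt r}{2}-\frac1{2r^2}-\frac1{24r}.
\label{I2}
\end{equation}
For $r>4$ one continues with $r\to r+i0$.

We work in the $R_\zeta$ gauge. The $W^\pm$ count as two real vector fields,
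so it suffices to treat one real vector $Z_\mu$ of mass $m$, with Goldstone
field $\varphi$ and ghost $\omega$. At one loop $A$ is the expectation value
of the operator that multiplies $\chi/v$ in the Euclidean Lagrangian:
\begin{multline}
\sum_fm_f\bar\psi_f\psi_f+\tfrac32M_H^2\hat\chi^2\\
+\sum_{\rm vectors}\left(m^2Z_\mu Z^\mu+\tfrac12M_H^2\varphi^2
+\zeta m^2\bar\omega\omega\right).
\label{source}
\end{multline}
Here $\hat\chi$ is the Higgs fluctuation. Terms mixing $Z_\mu$ with $\varphi$
have been dropped because the propagators are diagonal.

A Dirac fermion gives $-m^2D_{1/2}=I_1-4I_2$, that is
\begin{equation}
A_F(r)=\tfrac1{24}+(r-4)I_2(r).
\label{AF}
\end{equation}
The Higgs fluctuation gives $\frac32I_2(1)=\pi^2/12-13/16$. The functions
$I_1-4I_2$ and $I_2$ are the fermion and scalar form factors of \cite{DL}.

On a Ricci flat metric the vector propagator is
\begin{equation}
\left(\frac1{m^2-\Box}\right)_{\mu\nu'}
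+\frac{\nabla_\mu\nabla_{\nu'}}{m^2}
\left(\frac1{m^2-\Box}-\frac1{\zeta m^2-\Box}\right),
\end{equation}
where the last bracket contains scalar propagators. By Eq.~(\ref{split}), the
contracted double derivative of a scalar propagator at coincident points is
$(s/2-m^2)D_0(m^2)+K_0(0)$. The constant $K_0(0)$ cancels in the difference,
leaving
\begin{multline}
m^2\langle Z_\mu Z^\mu\rangle=m^2D_1(m^2)
+\left(\tfrac12s-m^2\right)D_0(m^2)\\
-\left(\tfrac12s-\zeta m^2\right)D_0(\zeta m^2).
\label{ZZ}
\end{multline}
The Goldstone and ghost terms of Eq.~(\ref{source}) add
$(M_H^2/2-\zeta m^2)D_0(\zeta m^2)$. At $s=M_H^2$ this cancels the last term
of Eq.~(\ref{ZZ}) for every $\zeta$. The gauge independent remainder is
$(3+r/2)I_2-2I_1$, or
\begin{equation}
A_V(r)=-\tfrac1{12}+\tfrac32(2-r)I_2(r).
\label{AV}
\end{equation}

Two limits test Eq.~(\ref{AV}). For a heavy vector $A_V(0)=-1/15$, which is
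the value found in \cite{EMN}. For a light vector $A_V\to-1/48$. This equals
the loop $\frac12M_H^2D_0(0)$ of a massless Goldstone boson, as the
equivalence theorem requires.

With $r_i=M_H^2/m_i^2$, and $N_f=3$ for quarks and $1$ for charged leptons,
the complete one loop amplitude is
\begin{multline}
A_1=2A_V(r_W)+A_V(r_Z)+\frac{\pi^2}{12}-\frac{13}{16}\\
+\sum_fN_fA_F(r_f).
\label{A1}
\end{multline}

We turn to the correction of order $\alpha_s$, which at two loops affects only
the quark terms. Since $A_F\simeq-1/(3r)$ for $r\gg1$, only the top quark
matters. Let $m$ now be its $\overline{\rm MS}$ mass at scale $\mu$. For
$M_H^2\ll4m^2$ we follow the method of the Higgs low energy theorems
\cite{LET,CKS}. In dimensional regularization, integrating out the top quark
adds to the five flavor Lagrangian the local terms
\begin{equation}
\frac{w}{16\pi^2}R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}
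+\frac z4F^a_{\mu\nu}F^{a\mu\nu},\quad
z=\frac{\alpha_s}{6\pi}\ln\frac{\mu^2}{m^2},
\label{hard}
\end{equation}
where $F^a_{\mu\nu}$ is the gluon field strength. Apart from the vacuum
energy, the omitted terms contain the Ricci tensor, are suppressed by $1/m^2$,
or first contribute at order $\alpha_s^2$.

The Higgs field enters through $m\to m(1+\chi/v)$. Terms with derivatives of
$\chi$ that are not suppressed by $1/m^2$ are total derivatives or contain the
Ricci tensor. The squared Riemann tensor is not a total derivative in general
dimension, so its coefficient is correctly obtained from constant $\chi$.
Therefore the top quark amplitude is
\begin{equation}
A_t=m\frac{\partial w}{\partial m}
+m\frac{\partial z}{\partial m}\,
\frac14\langle F^a_{\mu\nu}F^{a\mu\nu}\rangle .
\label{At}
\end{equation}
The second term is a gluon loop attached to the two gravitons. It has the same
order in $\alpha_s$ as the correction to the first term, and both must be
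evaluated in the same regularization.

For the first term we use the known renormalization of QCD in curved space
\cite{curved,JO}. With minimal subtraction, on a Ricci flat metric, the vacuum
action obeys
\begin{equation}
\mu\frac{dS_{\rm eff}}{d\mu}=-\frac{c-a}{16\pi^2}
\int R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\sqrt g\,d^4x ,
\end{equation}
where $c$ and $a$ are the coefficients of the squared Weyl tensor and of the
Euler density. Up to terms of order $\alpha_s^2$, each quark flavor
contributes
\begin{equation}
\delta c=\frac3{20}+\frac{7\alpha_s}{36\pi},\qquad
\delta a=\frac{11}{120}.
\label{ca}
\end{equation}
The value of $\delta c$ can also be read from Eq.~(4.1) of \cite{ZC}.

Subtracting the five flavor equation from the six flavor one gives
$\mu\,dw/d\mu=-(\delta c-\delta a)$. The function $w$ depends only on $m/\mu$
and $\alpha_s$. The mass runs as $\mu\,dm/d\mu=-\gamma m$ with
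$\gamma=2\alpha_s/\pi$, while the running of $\alpha_s$ first enters at order
$\alpha_s^2$. Hence
\begin{equation}
m\frac{\partial w}{\partial m}=\frac{\delta c-\delta a}{1+\gamma}
=\frac7{120}+\frac{7\alpha_s}{90\pi}+O(\alpha_s^2).
\label{dw}
\end{equation}

In the second term of Eq.~(\ref{At}) the gluons may be treated as eight free
Maxwell fields. Take one of them, in Feynman gauge, on the product of our
background with $n$ flat dimensions. The regulator is removed by $n\to0^-$. We
take $s<0$, where $f_j(t)=O(t^{-j-1}\ln t)$ at large $t$ and all the integrals
below converge there. Write
$\frac12\langle F_{MN}F^{MN}\rangle=\int_0^\infty P(t)\,dt$, with $M,N$
running over all $4+n$ directions.

The components with both indices in four dimensions contribute the trace of
$d\,d^\dagger e^{-t\Delta}$ on two-forms. The Hodge star exchanges
$d\,d^\dagger$ and $d^\dagger d$ pointwise. This trace is therefore half that
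of $\Delta e^{-t\Delta}$, namely $-\frac12\partial_tK_2$. The components of the
potential along the flat directions are $n$ scalars, and a flat momentum has
$\langle k_ak_b\rangle=\delta_{ab}/2t$. The mixed components of the field
strength then give $n(s/2-\partial_t)K_0+nK_1/2t$, by Eq.~(\ref{split}). The
purely flat components give $n(n-1)K_0/2t$. Altogether
\begin{multline}
P=(4\pi t)^{-n/2}\Big\{-\tfrac12\partial_tK_2
+n\left(\tfrac12s-\partial_t\right)K_0\\
+\frac n{2t}\big[K_1+(n-1)K_0\big]\Big\}.
\end{multline}

As $n\to0^-$ the first term integrates to $K_2(0)/2$ and the second to zero.
The third survives, because $(n/2)\int_0^1t^{-n/2-1}dt=-1$. With
Eq.~(\ref{Ks}),
\begin{equation}
\tfrac12\langle F_{MN}F^{MN}\rangle
=\tfrac12K_2(0)-K_1(0)+K_0(0)=\tfrac14 .
\label{FF}
\end{equation}
The result is finite and independent of $s$, so it holds at $s=M_H^2$. The
combination in Eq.~(\ref{FF}) is half the Euler density, which is also known
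to govern the coupling dependence of the Maxwell partition function
\cite{Maxwell}.

For eight gluons $\frac14\langle F^a_{\mu\nu}F^{a\mu\nu}\rangle=1$. Since
$m\,\partial z/\partial m=-\alpha_s/3\pi$, Eqs.~(\ref{At}) and (\ref{dw}) give
\begin{equation}
A_t=\frac7{120}+\left(\frac7{90}-\frac13\right)\frac{\alpha_s}{\pi}
=\frac7{120}\left(1-\frac{92}{21}\frac{\alpha_s}{\pi}\right).
\label{AtQCD}
\end{equation}
The gluon loop reverses the sign of the correction that the beta functions
alone would give.

Supersymmetry provides an independent check of this method. In supersymmetric
QED with one heavy flavor, put $\eta=e^2/16\pi^2$. Then
$\delta c-\delta a=1/24+\eta/4$ \cite{susy}, $\gamma=4\eta$, and
$m\,\partial z/\partial m=-4\eta$. The photino kinetic term drops out by its
field equation. Equations~(\ref{At}) and (\ref{FF}) give
\begin{equation}
\frac1{24}+\left(\frac14-\frac16-\frac12\right)\eta
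=\frac1{24}-\frac{5\eta}{12}.
\label{check}
\end{equation}
The phase of $m$ lies in the same multiplet as its modulus and must couple to
two gravitons with the same strength. Its amplitude is fixed by chiral
anomalies, without reference to $c$, $a$ or $\gamma$. The heavy fermion gives
$1/24$, which is not renormalized. The photon anomaly \cite{DKVZ} adds
$-4\eta$ times $\frac14(K_2-6K_0)_{t=0}=1/12$. The photino adds $-4\eta$ times
$-\frac12(K_{S_+}-2K_0)_{t=0}=1/48$. The sum is again $1/24-5\eta/12$.

Combining Eqs.~(\ref{rate}), (\ref{A1}) and (\ref{AtQCD}), we arrive at our
main result,
\begin{equation}
\Gamma(H\to g+g)=\frac{\sqrt2\,G_FG^2M_H^7}{16\pi^3}
\left|A_1-\frac{23\alpha_s}{90\pi}\right|^2 .
\label{main}
\end{equation}
The one loop term $A_1$ is exact in all masses. The QCD term is the leading
term of an expansion in $M_H^2/4m_t^2\approx0.13$. We have not computed its
power corrections, the terms of order $\alpha_s^2$, or the two loop
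electroweak corrections.

For $M_H=125.2$, $M_W=80.37$, $M_Z=91.19$ and $m_t=172.6$~GeV,
Eq.~(\ref{I2}) gives the following contributions to $A_1$:
\begin{equation}
\begin{array}{c|c|c}
\text{loop}&I_2(r)&\text{contribution}\\ \hline
W^\pm&0.009504&-0.1788\\
Z&0.008127&-0.0819\\
H&0.006645&+0.0100\\
t&0.006074&+0.0617\\
b,\tau,c&&-0.0006
\end{array}
\end{equation}
The last line uses quark masses at the scale $M_H$. Thus $A_1=-0.190$, and the
one loop width is $2.6\times10^{-71}$~GeV. With $\alpha_s=0.113$ the QCD term
is $-0.009$. It weakens the destructive top quark contribution and raises the
rate by ten percent, to
\begin{equation}
\Gamma(H\to g+g)\approx2.9\times10^{-71}\ {\rm GeV}.
\label{number}
\end{equation}
Fermion loops alone would give $A=+0.061$, which has the opposite sign and
yields a tenth of this rate. The one loop low energy theorem applied to $t$,
$W$ and $Z$ would give $A=7/120-1/5$ and about half of it.

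It is instructive to compare with $H\to\gamma+\gamma$ \cite{LET}. In both
decays the $W$ loop dominates and the top quark interferes destructively. The
graviton, however, also couples to neutral particles, so the $Z$ and the Higgs
particle itself appear in Eq.~(\ref{A1}). It also couples to gluons. The
process in which the Higgs particle turns into two gluons, which then
rescatter into the final pair, therefore enters at order $\alpha_s$ and
provides the larger part of the QCD correction. For photons that process
requires a further quark loop.

For a total width of $4.1$~MeV, Eq.~(\ref{number}) is a branching ratio of
$7\times10^{-69}$. The two graviton mode gives no observable missing momentum
signal, and it is far rarer than the radiation of a single graviton in an
ordinary decay \cite{GM}, whose rate is of first order in $G$.
Equations~(\ref{AF}), (\ref{AV}) and (\ref{At}) apply equally to the heavy
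Higgs particles of hidden sectors, whose decays have been proposed as sources
of relic gravitons \cite{EMN,SL}. There they extend the known rates to gauge
bosons of any mass and to the first correction from an unbroken gauge
interaction.

\end{document}
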